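\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\title{Reconstruction of a Neural Lattice Field Theory from two trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Franchini and Bardella [arXiv:2604.05251] describe the spike raster of $N$ neurons over $T$ time steps by a Lattice Field Theory (LFT) with space couplings, time couplings and an input that is free at every site. We prove that both coupling matrices can be reconstructed from two trials with the same unknown input, and that one trial is not enough. For couplings with bounded row sums a convex program attains the minimax rate at any temperature, with no sparsity assumption. The reconstruction stays consistent for spin--glass couplings. When the memory has finite range we also allow synaptic delays and a different nonlinear memory for each neuron, and recover every single synaptic coupling at the optimal rate.
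\end{abstract}

\section{Introduction}

\noindent
The \textbf{Neural LFT} of \cite{FB,Bardella} extends the Max Entropy model \cite{Schneidman} to non--stationary recordings. Its main result is a simplified action with a space matrix $A$, a time matrix $B$ and an input $I$, together with the statement that the $N^2+T^2$ couplings can be inferred from two covariance matrices. No error bound is given. Moreover the count leaves out the input, which has one unknown for each bit of the raster.

Here we solve this \textbf{inverse problem} with the input left free. We first show that the covariances alone do not determine the couplings. We then construct, from $R\ge2$ trials, estimates such that
\begin{equation}\label{eq:intro}
\E\left[\frac{\|\hat A-A\|_F^2}{N}+\frac{\|\hat B-B\|_F^2}{T}\right]\le C\sqrt{\frac{\log N}{RT}+\frac{\log T}{RN}}
\end{equation}
whenever the input and the absolute row sums of $A$ and $B$ are bounded (Theorem \ref{th:width}). The error vanishes already for $R=2$, when there are fewer bits than unknowns. Theorem \ref{th:glass} covers the spin--glass form of $A$ proposed in \cite{FB}. Theorem \ref{th:entry} treats a more general action and gives each synaptic coupling within $C\sqrt{\log N/(RT)}$. Theorem \ref{th:lower} gives the matching lower bounds.

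\section{Why two trials?}

\noindent
A free input is an \textbf{incidental parameter} in the sense of Neyman and Scott \cite{NS}: a longer recording brings as many new unknowns as new bits. The usual practice is to fit the input together with the couplings \cite{Tyrcha,Ferrari}, which relies on many repetitions. The rigorous algorithms for independent Ising samples \cite{Vuffray,KM}, applied to the whole raster, ask for a number of trials that grows at least like $\log(NT)$, and polynomially many are used for spin glasses \cite{CK}.

For few samples the reference result is that of Dagan et al. \cite{Dagan}, at zero external field. Their bound for linear families gives $C(N^2+T^2)\log(RNT)/(RNT)$ for the error in \eqref{eq:intro}, which does not vanish at fixed $R$. Unknown fields have been treated through the metric entropy of a restricted class \cite{Kandiros,Shah}, or by giving them a factor structure \cite{Paschalidis}.

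Removing incidental parameters by \textbf{conditioning} is a classical idea \cite{Andersen,HK}, also used to test spike trains \cite{Harrison}. The closest work to ours is by Tan, Ning, Witten and Liu \cite{Tan}, who compare replicates to remove latent effects from a graphical model. For $B=0$ our loss \eqref{eq:loss} is essentially theirs. Their guarantees need many independent subjects, a sparse graph and eigenvalue conditions. A raster with unknown time couplings has no independent subjects: it is one interacting system, possibly in an ordered phase. Our contribution is to show that two copies of it suffice, at optimal rates, under bounds on the parameters alone.

\section{Neural LFT}

\noindent
Let $V:=\{1,\dots,N\}$ and $S:=\{1,\dots,T\}$, with $N,T\ge2$. A raster $\Omega\in\{0,1\}^{NT}$ has law $\mu\propto\exp(-\mathscr A)$, where $\mathscr A$ is the \textbf{simplified action} of \cite{FB},
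\begin{equation}\label{eq:action}
\mathscr A(\Omega)=\sum_{i,\alpha}I_i^\alpha\Omega_i^\alpha+\sum_{i,j}A_{ij}\sum_\alpha\Omega_i^\alpha\Omega_j^\alpha+\sum_{\alpha,\beta}B^{\alpha\beta}\sum_i\Omega_i^\alpha\Omega_i^\beta .
\end{equation}
The temperature $\hslash$ is absorbed in the parameters. We take $A$ and $B$ symmetric with zero diagonal, since antisymmetric parts cancel and diagonals can be moved into $I$.

We observe $R\ge2$ independent rasters, grouped in $P:=\lfloor R/2\rfloor$ pairs. The two trials of a pair share the same input, and different pairs may have different inputs. Stacking the first trials and the second trials gives two independent \textbf{replicas} $\Omega,\Omega'$ on $M:=PNT$ sites $x$, with action
\begin{equation}
I\cdot\Omega+\Omega\cdot K\Omega,\qquad K:=\mathbf 1_P\otimes(A\otimes\mathbf 1_T+\mathbf 1_N\otimes B).
\end{equation}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$ for the operator and Frobenius norms. The \textbf{width} of a symmetric matrix is its largest absolute row sum, and it bounds the operator norm. Since the diagonals vanish, the error of an estimate is
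\begin{equation}
\mathcal E:=\frac{\|\hat A-A\|_F^2}{N}+\frac{\|\hat B-B\|_F^2}{T}=\frac{\|\Delta\|_F^2}{M},\qquad\Delta:=\hat K-K .
\end{equation}
Fix any $\lambda,h>0$. We consider two classes of theories:
\begin{itemize}
\item[(W)] $A$ and $B$ have width at most $\lambda$, and $|I_x|\le h$ for all $x$.
\item[(G)] $\|A\|\le\lambda$, each row of $A$ has at most $k$ non--zero entries ($1\le k\le N$), $B$ has width at most $\lambda$, and $|I|^2\le h^2M$.
\end{itemize}
The supports are unknown, and $B$ may have any range. The symbols $c,C$ denote positive constants depending only on $\lambda$ and $h$ (in Section \ref{sec:memory} also on the range $L$).

We use three standard facts \cite{BLM}. Call $f$ sub--Gaussian with parameter $v$ if $\Pr(|f-\E f|\ge t)\le2e^{-t^2/2v}$ for all $t>0$.
\begin{itemize}
\item[(F1)] A function of independent bits is sub--Gaussian with parameter $v$ if, at every configuration, the squares of its changes under the single flips sum to at most $v$.
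\item[(F2)] A $\sqrt v$--Lipschitz function of a standard Gaussian vector is sub--Gaussian with parameter $v$.
\item[(F3)] For $J$ centered variables of parameter $v$, the largest absolute value has mean at most $C\sqrt{v\log 2J}$.
\end{itemize}

\section{Relation with the covariance matrices}\label{sec:cov}

\noindent
The space and time covariances of \cite{FB} are
\begin{equation}
\langle\delta\Phi_{ij}\rangle_\mu=\frac1T\sum_\alpha\operatorname{Cov}(\Omega_i^\alpha,\Omega_j^\alpha),\qquad
\langle\delta\Pi^{\alpha\beta}\rangle_\mu=\frac1N\sum_i\operatorname{Cov}(\Omega_i^\alpha,\Omega_i^\beta).
\end{equation}
Let us check that they \textbf{do not determine the couplings}. Take $N=T=2$ and $B=0$, so that the two times are independent. Any positive law $(p_{11},p_{10},p_{01},p_{00})$ on two bits is realized by a suitable input and $A_{12}=-\frac12\log(p_{11}p_{00}/p_{10}p_{01})$. In a first theory use $(12,4,100,140)/256$ at the first time, and the same law with the neurons exchanged at the second. In a second theory use $(14,34,34,174)/256$ at both times. Both give
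\begin{equation}
\langle\delta\Phi\rangle_\mu=\frac1{256}\begin{pmatrix}39&5\\5&39\end{pmatrix},\qquad\langle\delta\Pi\rangle_\mu=\frac{39}{256}\,\mathbf 1_2 ,
\end{equation}
but $A_{12}$ is $-\frac12\log\frac{21}5$ in the first and $-\frac12\log\frac{609}{289}$ in the second.

With \textbf{one trial} no other observable can help. Set $A=B=0$ and group the neurons two by two. Independently for each group and each time, toss a fair coin and choose the input so that both neurons fire with probability $\frac12+t$, or both with probability $\frac12-t$. Averaging over the coins gives $p_{11}=p_{00}=\frac14+t^2$ and $p_{10}=p_{01}=\frac14-t^2$. This is exactly the law of the theory with coupling $a$ inside each group and constant input $-a$, where
\begin{equation}
a:=\log\frac{1-4t^2}{1+4t^2}.
\end{equation}
For small fixed $t$ all these theories are in (W). Since $\|\hat A\|_F^2+\|\hat A-A\|_F^2\ge\|A\|_F^2/2\ge Na^2/3$ for the coupled matrix $A$, every estimate has
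\begin{equation}\label{eq:one}
\sup_{\rm(W)}\E\,\mathcal E\ge a^2/6\qquad\text{for all }N,T .
\end{equation}
The same argument applies to any number of trials with unrelated inputs.

\section{Difference field and elimination of the input}\label{sec:diff}

\noindent
Let us pass to the \textbf{duplicated variables} of Lebowitz and Percus \cite{Lebowitz,Percus},
\begin{equation}
s:=\Omega+\Omega',\qquad d:=\Omega-\Omega' .
\end{equation}
The total action of the replicas is $I\cdot s+\frac12s\cdot Ks+\frac12d\cdot Kd$. Given $s$, we have $d_x=\pm1$ where $s_x=1$ and $d_x=0$ elsewhere, with law
\begin{equation}\label{eq:cond}
\mu_K(d\,|\,s)\propto\exp\left(-\tfrac12\,d\cdot Kd\right).
\end{equation}
The input has disappeared. We define $\hat K$ as any minimizer, over the couplings allowed by the class, of the negative log \textbf{pseudo--likelihood} \cite{Besag} of \eqref{eq:cond}. Up to a constant this is
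\begin{equation}\label{eq:loss}
\mathcal L(K'):=\sum_x\left[d_x(K'd)_x+d_x^2\log\cosh(K'd)_x\right].
\end{equation}
For (W), and for (G) with $k=N$, this is a convex program that needs no partition function.

Fitting the input instead gives a different answer. Let $R=2$ and condition each replica on its values at the sites where the two agree. The remaining spins $\sigma_x=2\Omega_x-1$ have weight $\exp(-\frac14\sigma\cdot K\sigma-y\cdot\sigma)$, where $I$ can tune $y$ freely, and the two observed configurations are $\pm d$. Their normalization is even and convex in $y$, so the product of their probabilities is largest at $y=0$. The conditioning event becomes certain as $I\to\pm\infty$ on the agreeing sites. Therefore
\begin{equation}
\sup_I\ \mu(\Omega)\,\mu(\Omega')=\mu_{K/2}(d\,|\,s)^2 .
\end{equation}
The unconstrained joint fit of $A,B,I$, which matches the hypermatrix of \cite{FB} to the data, thus returns exactly \textbf{twice} the conditional maximum likelihood couplings. For the logit model this factor is classical \cite{Andersen}.

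We now prepare the three ingredients of the error bounds.

\paragraph{A finite set of directions.}
Define
\begin{equation}
H:=N\log N+T\log T\ \ \text{for (W)},\qquad H:=kN\log(eN/k)+T\log T\ \ \text{for (G)}.
\end{equation}
There is a fixed set $\mathcal N$ of symmetric zero--diagonal matrices with
\begin{equation}\label{eq:hull}
\Delta\in\conv\mathcal N,\qquad\log(2|\mathcal N|)\le CH,\qquad\|G\|\le\kappa:=\max(1,6\lambda)\ \ \text{for }G\in\mathcal N,
\end{equation}
and in case (W) its elements have width at most $4\lambda$.

Indeed, let a symmetric $n\times n$ matrix have width at most $w$. Its absolute values, divided by $w$, form a doubly substochastic matrix, which by Birkhoff's theorem is a mixture of partial permutation matrices. Restoring the signs and symmetrizing writes the matrix as a mixture of at most $(2n+1)^n$ fixed matrices of width at most $w$. We apply this with $w=2\lambda$ to $\hat B-B$, and in case (W) to $\hat A-A$.

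In case (G) there are at most $(eN/k)^{kN}$ supports for $A$. On each of them the ball $\|A\|\le\lambda$ has a $\lambda/2$--net of at most $5^{kN}$ points. Iterating the approximation shows that the ball lies in the convex hull of twice the net. Taking differences of these points for $\hat A-A$, and then Kronecker sums, gives \eqref{eq:hull}.

\paragraph{The score.}
Let $u:=Kd$ and $\xi_x:=d_x+d_x^2\tanh u_x$. By \eqref{eq:cond}, $\xi_x$ has mean zero given $s$ and the other entries of $d$. We have
\begin{equation}\label{eq:taylor}
0\ge\mathcal L(\hat K)-\mathcal L(K)\ge\xi\cdot\Delta d+\sum_x\frac{d_x^2\min\{(\Delta d)_x^2,1\}}{2\cosh^2(|u_x|+1)},
\end{equation}
by Taylor's formula for $\log\cosh$ with the integral remainder cut at distance one. Hence
\begin{equation}\label{eq:basic}
\sum_x\frac{d_x^2\min\{(\Delta d)_x^2,1\}}{\cosh^2(|u_x|+1)}\le2Z,\qquad Z:=\max_{G\in\mathcal N}|\xi\cdot Gd| .
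\end{equation}

We bound $Z$ by Chatterjee's method of \textbf{exchangeable pairs} \cite{Chatterjee}. Fix $s$ and $G$, and put $g_x:=\xi_x(Gd)_x$ and $f:=\sum_xg_x$. Let $\partial_x$ denote the change under $d_x\to-d_x$, and let primes denote values after resampling $d_x$ from its conditional law. Since $g_x$ is conditionally centered, and $|e^a-e^b|\le|a-b|(e^a+e^b)/2$,
\begin{equation}\label{eq:exch}
\left|\E\,g_xe^{tf}\right|=\tfrac12\left|\E\,(g_x-g_x')(e^{tf}-e^{tf'})\right|\le\tfrac{|t|}2\,\E\,|\partial_xg_x|\,|\partial_xf|\,e^{tf}.
\end{equation}
Here $|\partial_xg_x|\le2|(Gd)_x|$. The vector $\partial_x\xi$ has norm at most $2+2\|K\|$, and its entries are
\begin{equation}
\partial_x\xi_y=-2d_x\delta_{xy}-2d_xK_{xy}D_{yy}+r_{xy},\qquad|r_{xy}|\le2K_{xy}^2,
\end{equation}
where $D$ is diagonal with $D_{yy}:=d_y^2/\cosh^2u_y$. From $\partial_xf=\partial_x\xi\cdot Gd-2d_x\,[G(\xi+\partial_x\xi)]_x$ we get
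\begin{equation}
|\partial_xf|\le2|(Gd)_x|+2|(KDGd)_x|+2\sum_yK_{xy}^2|(Gd)_y|+2|(G\xi)_x|+C .
\end{equation}
The matrix with entries $K_{xy}^2$ has width at most $\|K\|^2$. So each term on the right, as a vector in $x$, has norm at most $C\sqrt M$. Summing \eqref{eq:exch} with the Cauchy--Schwarz inequality gives $|\frac{d}{dt}\log\E e^{tf}|\le CM|t|$. Thus $f$ is centered and sub--Gaussian with parameter $CM$, and by (F3)
\begin{equation}\label{eq:Z}
\E Z\le C\sqrt{MH}.
\end{equation}

\paragraph{An auxiliary field.}
We decouple one replica by a \textbf{Hubbard--Stratonovich} field, as in \cite{BB}. Let $\gamma:=2\|K\|+1$ and $\Sigma:=\gamma\mathbf 1-2K$, which is positive with bounded norm. Put $Y:=\Sigma\Omega+\Sigma^{1/2}g$, where $g$ is an independent standard Gaussian vector. In the joint density of $(\Omega,Y)$ the pair terms in $\Omega$ cancel, and the remaining dependence on $\Omega$ is $\exp(b\cdot\Omega)$ with
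\begin{equation}
b_x:=Y_x-I_x-\gamma/2 .
\end{equation}
Write $\E_*$ for the average given $(Y,\Omega')$. Under it the $d_x$ are independent two--valued variables, with variances $v_x$ satisfying
\begin{equation}\label{eq:v}
\E_*d_x^2\ge v_x=\frac1{4\cosh^2(b_x/2)}\ge\tfrac14e^{-|b_x|}.
\end{equation}

\section{Reconstruction of the space and time couplings}

\noindent
Let the theory be in (W). We introduce two bilinear forms,
\begin{equation}
Q(G,G'):=\sum_xd_x^2\,(Gd)_x(G'd)_x,\qquad W(G,G'):=\sum_{x,y}G_{xy}G'_{xy}\,v_xv_y .
\end{equation}
Since $|u_x|\le2\lambda$ and $|(\Delta d)_x|\le4\lambda$, the bound \eqref{eq:basic} gives $Q(\Delta,\Delta)\le CZ$. It remains to bound $Q$ from below, for all directions at once.

Fix $G,G'\in\mathcal N$. One flip of $\Omega$ changes $Q(G,G')$ by at most $3(4\lambda)^2$, so (F1) applies under $\E_*$ with parameter $CM$. Each derivative $\partial W(G,G')/\partial Y_x$ is bounded by $C$, so given $\Omega$ we can apply (F2) in $g$, again with parameter $CM$. By (F3) the two maxima over $\mathcal N\times\mathcal N$,
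\begin{equation}
Z_1:=\max|Q-\E_*Q|,\qquad Z_2:=\max\big|W-\E[W|\Omega]\big|,
\end{equation}
have mean at most $C\sqrt{MH}$. By bilinearity they also bound these deviations on the whole convex hull.

Now let $G\in\conv\mathcal N$ be fixed. As $G_{xx}=0$, the factors $d_x^2$ and $(Gd)_x$ are independent under $\E_*$, and \eqref{eq:v} gives
\begin{equation}
\E_*Q(G,G)\ge\sum_xv_x\operatorname{Var}_*(Gd)_x=W(G,G).
\end{equation}
Given $\Omega$, each $b_x$ is Gaussian with bounded mean and variance. By \eqref{eq:v} and Jensen's inequality $\E[v_xv_y|\Omega]\ge c$. Altogether
\begin{equation}
Q(G,G)\ge c\|G\|_F^2-Z_1-Z_2\qquad\text{for all }G\in\conv\mathcal N .
\end{equation}
Taking $G=\Delta$ gives $\|\Delta\|_F^2\le C(Z+Z_1+Z_2)$. Since $M\ge RNT/3$, we have proved:

\begin{theorem}\label{th:width}
For every theory in {\rm(W)} and every $R\ge2$, the minimizer of \eqref{eq:loss} satisfies
\[
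\E\,\mathcal E\le C\sqrt{\frac{\log N}{RT}+\frac{\log T}{RN}} .
\]
\end{theorem}

\noindent
The result tolerates \textbf{trial--to--trial variability}. If the second replica has input $I'$, then \eqref{eq:cond} acquires the factor $e^{-\zeta\cdot d}$ with $\zeta:=(I-I')/2$. The proof of \eqref{eq:Z} is unchanged for $\tilde\xi_x:=d_x+d_x^2\tanh(u_x+\zeta_x)$, and $|(\xi-\tilde\xi)\cdot\Delta d|\le|\zeta|\,Q(\Delta,\Delta)^{1/2}$. By \eqref{eq:taylor}, the same estimate then obeys Theorem \ref{th:width} with the extra term $C|I-I'|^2/M$.

\section{Spin--glass couplings}

\noindent
In the class (G) the local fields are unbounded and some sites can \textbf{freeze}, so we need a bounded substitute for $Q$. Put $\eta:=H/M$. Since $\mathcal E\le\kappa^2$, we may assume $\eta<1/2$. Let
\begin{equation}
\rho:=\tfrac1{16}\log(1/\eta),\qquad n:=\lceil\eta^{-1/2}\rceil,\qquad\bar d:=\E_*d .
\end{equation}
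Call $\mathcal G$ the set of sites with $|b_x|\le\rho$ and $|(K\bar d)_x|\le\rho$. It depends only on $(Y,\Omega')$. Both $\E|b|^2$ and $|K\bar d|^2$ are at most $CM$, so the number $M'$ of sites outside $\mathcal G$ has $\E M'\le CM/\rho^2$. Define
\begin{equation}
F(G):=\sum_{x\in\mathcal G}d_x^2\,\varphi\big((Gd)_x\big),\qquad\varphi(t):=1-\cos(t/\kappa)\le2\min\{t^2,1\}.
\end{equation}
A site of $\mathcal G$ has $|u_x|\le2\rho$ unless $|(K(d-\bar d))_x|>\rho$. By Hoeffding's inequality under $\E_*$, this exception has probability at most $2e^{-2\rho^2/\kappa^2}$. From \eqref{eq:basic} and \eqref{eq:Z},
\begin{equation}\label{eq:Fup}
\E F(\Delta)\le CM\left(e^{4\rho}\sqrt\eta+e^{-2\rho^2/\kappa^2}\right).
\end{equation}

We next use Maurey's sampling argument \cite{Vershynin}. Draw $n$ independent elements of $\mathcal N$ from a mixture with mean $\Delta$, and let $\bar G$ be their average. By a variance computation, some outcome has $\|\bar G-\Delta\|_F^2+|(\bar G-\Delta)d|^2\le2\kappa^2M/n$. For this outcome
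\begin{equation}\label{eq:maurey}
F(\bar G)\le F(\Delta)+M\sqrt{2/n},\qquad\|\Delta\|_F^2\le2\|\bar G\|_F^2+4\kappa^2M/n .
\end{equation}
There are at most $|\mathcal N|^n$ possible averages, all of norm at most $\kappa$. Fix one of them, $G$. Flipping $\Omega_z$ changes $F(G)$ by at most
\begin{equation}
2+\Big|\sum_{x\in\mathcal G}G_{zx}\,d_x^2\,\varphi'\big((Gd)_x\big)\Big|+\frac1{2\kappa^2}\sum_xG_{xz}^2 ,
\end{equation}
and the squares of these numbers sum to at most $CM$. By (F1) and (F3), the maximum $Z_3$ of $|F-\E_*F|$ over all the averages has $\E Z_3\le CM\sqrt{n\eta}$.

To bound $\E_*F(G)$, notice that $|\E_*e^{iad_y}|^2=1-2v_y(1-\cos a)\le e^{-2v_ya^2/3}$ for $|a|\le1$. By independence,
\begin{equation}
\E_*\varphi\big((Gd)_x\big)\ge1-\exp\Big(-\frac1{3\kappa^2}\sum_yv_yG_{xy}^2\Big)\ge\frac1{6\kappa^2}\sum_yv_yG_{xy}^2 .
\end{equation}
We keep only $y\in\mathcal G$ and use \eqref{eq:v}. Each row of $G$ has squared norm at most $\kappa^2$, so
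\begin{equation}\label{eq:Flow}
\E_*F(G)\ge c\,e^{-2\rho}\sum_{x,y\in\mathcal G}G_{xy}^2\ge c\,e^{-2\rho}\left(\|G\|_F^2-2\kappa^2M'\right).
\end{equation}
Combining \eqref{eq:Fup}, \eqref{eq:maurey} and \eqref{eq:Flow} with the bound on $Z_3$ gives
\begin{equation}
\E\,\mathcal E\le\frac C{\rho^2}+\frac Cn+Ce^{2\rho}\left(e^{4\rho}\sqrt\eta+e^{-2\rho^2/\kappa^2}+n^{-1/2}+\sqrt{n\eta}\right).
\end{equation}
With our $\rho$ and $n$, every term is at most $C/\rho^2$. We have proved:

\begin{theorem}\label{th:glass}
For every theory in {\rm(G)} and every $R\ge2$, the minimizer of \eqref{eq:loss} satisfies
\[
\E\,\mathcal E\le\frac C{\log^2(2+1/\varepsilon)},\qquad\varepsilon:=\frac{k\log(eN/k)}{RT}+\frac{\log T}{RN}.
\]
\end{theorem}

\section{Delays, nonlinear memory and non--identical neurons}\label{sec:memory}

\noindent
The action \eqref{eq:action} assumes instantaneous synapses, identical neurons and a two--body memory. For interactions of known finite range $L\ge0$ all three assumptions can be dropped. Let
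\begin{equation}\label{eq:general}
\mathscr A(\Omega)=\sum_{i,\alpha}U_i^\alpha(\Omega_i^\alpha,\dots,\Omega_i^{\alpha+L})+\sum_{i\ne j}\sum_{\alpha,\beta}A_{ij}(\beta-\alpha)\,\Omega_i^\alpha\Omega_j^\beta ,
\end{equation}
where $A_{ij}(\ell)=A_{ji}(-\ell)$ vanishes for $|\ell|>L$, and times beyond $T$ are omitted. The $U_i^\alpha$ are \textbf{arbitrary unknown functions}, shared by the two trials of a pair. We ask only that one flip changes the first sum by at most $h$, and that $\sum_{j,\ell}|A_{ij}(\ell)|\le\lambda$ for every $i$. Then each bit takes each value with conditional probability at least $p:=1/(1+e^{h+2\lambda})$. We assume $T\ge8L$.

Fix $i\ne j$ and $|\ell|\le L$. For every pair of trials and every time $2L<\alpha\le T-2L$, consider the sites $x=(i,\alpha)$ and $y=(j,\alpha+\ell)$. There are $n:=P(T-4L)\ge RT/6$ such choices, which we label simply by $\alpha$. Call a site an \textbf{isolated disagreement} if $d\ne0$ there, while $d=0$ at the other sites of the same neuron within distance $L$. Let $e_\alpha:=1$ if both $x$ and $y$ are isolated disagreements, and $e_\alpha:=0$ otherwise.

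Exchanging the replicas at an isolated disagreement only exchanges the two values of each $U$ that contains the site. The total contribution of the $U$'s is therefore unchanged, as in Houdayer's cluster move \cite{Houdayer}. Let $z_\alpha$ list the values of $d$ at the times $\alpha-2L,\dots,\alpha+2L$, with $x$ and $y$ omitted, and put
\begin{equation}
\chi_\alpha:=(d_xd_y,\ d_xz_\alpha,\ d_yz_\alpha).
\end{equation}
Condition on $e_\alpha=1$ and on all the bits outside $x,y$. As in \eqref{eq:cond}, the four values of $(d_x,d_y)$ have probabilities proportional to $e^{-\theta\cdot\chi_\alpha}$. Here $\theta=(A_{ij}(\ell),a,a')$, where $a$ and $a'$ list the other couplings of $x$ and $y$. The vector $\theta$ does not depend on $\alpha$ and lies in
\begin{equation}
\Theta:=\{|\theta_1|\le\lambda\}\times\{\|a\|_1\le\lambda\}\times\{\|a'\|_1\le\lambda\}.
\end{equation}
We estimate it by a two--site version of \textbf{interaction screening} \cite{Vuffray}, which is again convex:
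\begin{equation}\label{eq:screen}
\hat\theta\in\operatorname*{argmin}_{\theta'\in\Theta}\ \sum_\alpha e_\alpha\exp(\theta'\cdot\chi_\alpha),\qquad\hat A_{ij}(\ell):=\hat\theta_1 .
\end{equation}
Using two sites makes the errors in $a,a'$ enter only at second order. This is the mechanism behind the doubly robust odds ratio of \cite{TRR}.

Let $\omega_\alpha:=e_\alpha e^{\theta\cdot\chi_\alpha}$. Multiplying by $\omega_\alpha$ makes the four values of $(d_x,d_y)$ equally weighted. Hence all the summands of
\begin{equation}\label{eq:sums}
\sum_\alpha\omega_\alpha\chi_{\alpha,m}\quad(\text{all }m),\qquad\sum_\alpha\omega_\alpha\chi_{\alpha,1}\chi_{\alpha,m}\quad(m\ne1)
\end{equation}
are conditionally centered, because each contains one of the factors $d_xd_y$, $d_x$, $d_y$. Let $Z_4$ be the largest absolute value of these sums, and $Z_5$ the largest positive part of $p^{8L+4}n-\sum_\alpha e_\alpha$, both over all $(i,j,\ell)$.

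Split the times into residue classes modulo $5L+1$. Within a class the windows $[\alpha-2L,\alpha+2L]$ are at distance larger than $L$, so they are independent given the bits outside them. Under this conditioning the summands in \eqref{eq:sums} are independent, bounded and centered. The $e_\alpha$ are independent too, with mean at least $p^{8L+4}$, since prescribing $8L+4$ bits forces $e_\alpha=1$. There are at most $CN^3$ sums, so Hoeffding's inequality and (F3), applied class by class, give
\begin{equation}\label{eq:Z45}
\E Z_4+\E Z_5\le C\sqrt{n\log N}.
\end{equation}

The rest is deterministic. Put $\delta:=\hat\theta-\theta$, $t_\alpha:=\delta\cdot\chi_\alpha$ and $r_\alpha:=e^{t_\alpha}-1-t_\alpha\ge0$. Comparing the values of \eqref{eq:screen} at $\hat\theta$ and $\theta$ gives
\begin{equation}
\sum_\alpha\omega_\alpha r_\alpha\le-\sum_\alpha\omega_\alpha t_\alpha\le6\lambda Z_4 .
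\end{equation}
Since $\Theta$ is a product, optimality in the first coordinate gives $\delta_1\sum_\alpha\omega_\alpha\chi_{\alpha,1}e^{t_\alpha}\le0$. We expand
\begin{equation}
\sum_\alpha\omega_\alpha\chi_{\alpha,1}e^{t_\alpha}=\delta_1\sum_\alpha\omega_\alpha+\sum_\alpha\omega_\alpha\chi_{\alpha,1}+\sum_{m\ne1}\delta_m\sum_\alpha\omega_\alpha\chi_{\alpha,1}\chi_{\alpha,m}+\sum_\alpha\omega_\alpha\chi_{\alpha,1}r_\alpha .
\end{equation}
The last three terms are at most $Z_4$, $4\lambda Z_4$ and $6\lambda Z_4$ in absolute value. So $|\delta_1|\sum_\alpha\omega_\alpha\le(1+10\lambda)Z_4$. Using $\omega_\alpha\ge e^{-3\lambda}e_\alpha$ and $|\delta_1|\le2\lambda$,
\begin{equation}
p^{8L+4}\,n\,|\delta_1|\le e^{3\lambda}(1+10\lambda)Z_4+2\lambda Z_5
\end{equation}
for all $(i,j,\ell)$ simultaneously. With \eqref{eq:Z45} we have proved:

\begin{theorem}\label{th:entry}
For the action \eqref{eq:general} under the above assumptions, and every $R\ge2$,
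\[
\E\max_{i\ne j,\ |\ell|\le L}\big|\hat A_{ij}(\ell)-A_{ij}(\ell)\big|\le C\sqrt{\frac{\log N}{RT}} .
\]
\end{theorem}

\noindent
No relation between $N$ and $T$ is needed, and the $U$'s are never estimated. If the non--zero couplings are bounded away from zero, thresholding recovers the synapses and their delays from two trials with probability tending to one as $T/\log N\to\infty$.

\section{Optimality of the rates}

\noindent
We use \textbf{Fano's inequality} in the following form. Suppose that $J\ge16$ laws of the data all have relative entropy at most $\frac14\log J$ from a common reference law. Then any guess of a uniformly chosen law is wrong with probability at least $1/2$. In the three constructions below the input is the same for all hypotheses, so the bounds hold even when it is known.

\paragraph{Bounded width.}
By symmetry let $T\ge N$, with $T$ large and $R\le\sqrt T$. Take $A=0$, so that the rows are $n:=RN\le T^{3/2}$ independent samples. Put
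\begin{equation}
\lambda_0:=\min\{\lambda,h,\tfrac12\},\quad b:=\min\Big\{\lambda_0,\sqrt{\tfrac{\log T}{40n}}\Big\},\quad m:=\lfloor\lambda_0/b\rfloor,\quad q:=\lfloor T/2m\rfloor .
\end{equation}
Then $m\le CT^{3/4}$, so $q/2e\ge T^{1/5}$. Let $G$ be $b$ times an $m\times m$ array of $q\times q$ permutation matrices. Let $B$ couple two fixed disjoint sets of $mq$ times through $G$. The input is $-mb$ on these times and zero elsewhere. The theory is in (W), and in the spins $\sigma=2\Omega-1$ a row has weight $\exp(-\frac12\sigma_1\cdot G\sigma_2)$.

Let $\psi(t)\ge0$ be the logarithm of the uniform average of $\exp(-\frac t2\sigma_1\cdot G\sigma_2)$. By convexity, the relative entropy of a row from the uniform law is $\psi'(1)-\psi(1)\le\psi(2)$. As $\cosh t\le e^{t^2/2}$, replacing the spins by standard Gaussians can only increase $\psi$. Since $\|G\|\le1/2$,
\begin{equation}
\psi(2)\le-\tfrac12\log\det(\mathbf 1-G^{\top}G)\le\|G\|_F^2=b^2m^2q .
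\end{equation}
The whole data set thus has relative entropy at most $\frac1{40}m^2q\log T$.

The number $X$ of fixed points of a uniform permutation satisfies $\E z^X\le e^{z-1}$ for $z\ge1$. Taking $z=q/2$, the fraction of arrays that share at least half of their $m^2q$ non--zero entries with a given array is at most $(2e/q)^{m^2q/2}$. A greedy choice then gives $J$ arrays with $\log J\ge\frac1{10}m^2q\log T$, any two of which satisfy
\begin{equation}
\|B-B'\|_F^2/T\ge2b^2m^2q/T\ge\lambda_0b/4 .
\end{equation}
By Fano's inequality, every estimate has $\E\,\mathcal E\ge cb$ for one of these theories.

\paragraph{Single entries.}
Exchange neurons and times in the same construction, and take $m=1$. No bound on $R$ is now needed. Two distinct hypotheses differ by $b$ in some entry of $A$, so the expected largest error is at least $b/4$ for one of them.

\paragraph{Dense spin glasses.}
Let $k=N$ and $B=0$. Give $m$ neurons the input $h\sqrt{N/m}$, and leave the others uncoupled with zero input. For large $m$, at least half of the symmetric $m\times m$ sign matrices with zero diagonal have norm at most $C\sqrt m$ \cite{Vershynin}. By Hoeffding's inequality, a fraction at most $e^{-m(m-1)/16}$ of all of them differ from a given one in fewer than a quarter of the entries. After rescaling we get $J\ge e^{cm^2}$ matrices with $\|A\|\le\lambda$ and $\|A-A'\|_F^2\ge cm$.

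Put $\vartheta:=(h\sqrt{N/m}-\lambda)/2$, and let $X$ count the spikes of the $m$ neurons at one time. Their action is at least $2\vartheta X$ and their partition function is at least one, so their entropy is at least $2\vartheta\,\E X$. The entropy is also at most the cross entropy with independent bits of input $\vartheta$, which is at most $\vartheta\,\E X+me^{-\vartheta}$. Hence $\vartheta\,\E X\le me^{-\vartheta}$, and the relative entropy from these independent bits is at most $2me^{-\vartheta}$ per time step.

Fano's inequality therefore applies when $RTe^{-\vartheta}\le cm$. This holds for $m=\lfloor c'N/\log^2(2+RT/N)\rfloor$ with $c'$ small, and it gives $\E\,\mathcal E\ge cm/N$ provided that $m$ is large. We collect these bounds together with \eqref{eq:one}.

\begin{theorem}\label{th:lower}
For every estimate, the worst--case expected error is at least:
\begin{itemize}
\item[(i)] $c$ for $\mathcal E$ in {\rm(W)}, if $R=1$;
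\item[(ii)] $c\min\Big\{1,\sqrt{\frac{\log N}{RT}+\frac{\log T}{RN}}\Big\}$ for $\mathcal E$ in {\rm(W)}, if $\max(N,T)\ge\max(C,R^2)$;
\item[(iii)] $c\min\big\{1,\sqrt{\log N/(RT)}\big\}$ for the largest entrywise error in Theorem \ref{th:entry}, if $N\ge C$;
\item[(iv)] $c/\log^2(2+RT/N)$ for $\mathcal E$ in {\rm(G)} with $k=N$, if $\log^2(2+RT/N)\le cN$.
\end{itemize}
\end{theorem}

\noindent
In these ranges Theorems \ref{th:width} and \ref{th:entry} are minimax optimal, and so is Theorem \ref{th:glass} for $k=N$ when the first term of $\varepsilon$ dominates. In particular, not knowing the input costs only a constant factor as soon as there is a second trial.

\section{Example: the couplings proposed for Utah 96 recordings}

\noindent
For cortical recordings, the forms suggested in \cite{FB} are
\begin{equation}
A_{ij}=\Lambda_{ij}\left(D_{ij}+J_0N^{-\nu}+J_{ij}N^{-\nu/2}\right),\qquad B^{\alpha\beta}=f(\alpha-\beta,\tau^\alpha).
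\end{equation}
Here $\Lambda$ is an adjacency matrix, the $J_{ij}$ are independent standard Gaussians, and the refractory time $\tau^\alpha$ depends on the input. Suppose that $\Lambda$ has degrees $O(N^\nu)$ with $0<\nu\le1$, that $D$ has bounded entries and degrees, and that $|f(t,\tau)|$ is dominated by a summable function of $t$. Then $B$ and the first two parts of $A$ have bounded width.

A symmetric matrix with independent centered Gaussian entries of standard deviations $\sigma_{ij}$ has expected norm at most $C\max_i(\sum_j\sigma_{ij}^2)^{1/2}+C\max_{ij}\sigma_{ij}\sqrt{\log N}$ \cite{BvH}. By this bound and (F2), the third part of $A$ has bounded norm with probability tending to one. The theory is then in (G) with $k=O(N^\nu)$.

By Theorem \ref{th:glass}, two trials give $\E\,\mathcal E\to0$ at any fixed temperature when
\begin{equation}
T\gg N^\nu\log N,\qquad N\gg\log T ,
\end{equation}
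and $T\gg N$ can always replace the first condition. This holds for every input of bounded mean square, and neither $\Lambda$ nor $f$ has to be known. If instead the synapses have bounded width and the memory has finite range, Theorem \ref{th:entry} applies to an array with a fixed number of channels, and the error decays like $(RT)^{-1/2}$.

\section{Conclusions and perspectives}

\noindent
The couplings of the Neural LFT are determined neither by the two covariance matrices nor by a single raster. They can be read, at optimal rates, from the sites where \textbf{two trials disagree}. The input never has to be modelled, and for finite range neither does the memory of the single neuron.

Some questions remain open. Our constants deteriorate rapidly with $\lambda$, $h$ and $L$, and we have not tested the estimates on recordings, so their accuracy at the size of present arrays is still to be assessed. For $k<N$ the constraint in (G) is not convex, and we do not know an efficient method that reaches the same threshold. The logarithmic rate of Theorem \ref{th:glass} is forced by frozen neurons, and a faster one may hold for Gaussian couplings with bounded input. Finally, it would be useful to extend Theorem \ref{th:entry} to synapses that change slowly during the recording.

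\end{document}
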